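\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Optimal constant in the Landau-Kolmogorov inequality]{Optimal constant in the Landau-Kolmogorov inequality for $L^{p}$-norms on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26D10, 41A17, 41A44, 49K15}
\keywords{Landau-Kolmogorov inequality; Gagliardo-Nirenberg inequality; sharp constants; Euler splines; periodic extremals}

\begin{abstract}
A classical inequality asserts that, for integers $0<k<n$,
$$
\|f^{(k)}\|_{L^{q}(\R)}\leq \K\,\|f\|_{L^{p}(\R)}^{1-k/n}\,\|f^{(n)}\|_{L^{r}(\R)}^{k/n},\qquad \frac nq=\frac{n-k}{p}+\frac kr .
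$$
For general $k$ and $n$, the best constant was found by Hardy, Littlewood and P\'olya, by Kolmogorov, and by Stein when the three exponents are all equal to $2$, $\infty$, and $1$, respectively. We treat all orders and all $1\leq p,r\leq\infty$, including the case $p=q=r$. The best constant is always furnished by periodic functions that have the symmetries and the sign pattern of the sine. When $1<p,r<\infty$, it is determined by the unique non-negative solution of an integral equation on $[0,1]$. When $r=1$ or $r=\infty$, we evaluate it in terms of Euler splines.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the sharp form of the following theorem. Throughout, $0<k<n$ are integers, $\theta=k/n$, and all functions are real-valued.

\begin{theorem}\label{th1}
Let $1\leq p,r\leq\infty$ and define $q$ by
\begin{equation}\label{exponents}
\frac1q=\frac{1-\theta}{p}+\frac{\theta}{r}.
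\end{equation}
There is a constant $\K$ such that
\begin{equation}\label{LK}
\|f^{(k)}\|_{q}\leq \K\,\|f\|_{p}^{1-\theta}\,\|f^{(n)}\|_{r}^{\theta}
\end{equation}
whenever $f\in L^{p}(\R)$, $f^{(n-1)}$ is locally absolutely continuous, and $f^{(n)}\in L^{r}(\R)$.
\end{theorem}

This is the Landau-Kolmogorov inequality, or the one-dimensional Gagliardo-Nirenberg inequality; see Gabushin \cite{gabushin}. The relation \eqref{exponents} is forced by dilations. From now on $\K=\K(p,r)$ stands for the least admissible constant.

The determination of $\K$ goes back to Landau and Hadamard. It was carried out for all $k$ and $n$ by Hardy, Littlewood and P\'olya \cite{hlp} for $p=r=2$, by Kolmogorov \cite{kolmogorov} for $p=r=\infty$, and by Stein \cite{stein} for $p=r=1$. The other solved cases known to us concern special orders. Gabushin and Arestov treated several families of exponents with $n=2$ or $n=3$, and Solyar treated $n=2k$, $q=2$; see \cite{arestov1972} and the surveys \cite{arestov1996,bkkp}. For $p=q=r$ and $n=2$, Kwong and Zettl reduced the question to an extremal problem on a bounded interval; see their monograph \cite{kz}, and \cite{fkkz} for numerical bounds. As far as we know, for $n\geq3$ and $p=q=r\notin\{1,2,\infty\}$ neither the constant nor the shape of the extremals had been identified. Notice also that \eqref{exponents} is exactly the case left out of the existence theorem for extremal functions of Buslaev, Magaril-Il'yaev and Tikhomirov \cite{bmt}.

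We shall find the extremals for all orders. Consider, for functions on $[0,1]$,
$$
Tu(x)=\int_{1-x}^{1}u(y)\,\dd y,\qquad Q(u)=\frac{\|T^{n-k}u\|_{q}}{\|T^{n}u\|_{p}^{1-\theta}\,\|u\|_{r}^{\theta}},
$$
where the norms are taken over $[0,1]$. One should think of $u$ as a quarter period of $f^{(n)}$.

\begin{theorem}\label{th2}
Let $1<p,r<\infty$. Up to a positive factor, the equation
\begin{equation}\label{EL}
\theta\,\frac{u^{r-1}}{\|u\|_{r}^{r}}=\frac{T^{n-k}\big[(T^{n-k}u)^{q-1}\big]}{\|T^{n-k}u\|_{q}^{q}}-(1-\theta)\,\frac{T^{n}\big[(T^{n}u)^{p-1}\big]}{\|T^{n}u\|_{p}^{p}}
\end{equation}
has exactly one non-zero solution $u\geq0$ in $L^{r}[0,1]$. It is continuous and positive on $(0,1]$, and the best constant in \eqref{LK} is
$$
\K=Q(u).
$$
The same constant is optimal for periodic functions. There it is attained by the extension of $T^{n}u$ that is odd about $0$ and even about $1$.
\end{theorem}

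For $p=r=2$ the solution is $u(x)=\sin(\pi x/2)$. We do not claim a closed formula for $u$ in general. The answer is of the same kind as the one given by Buslaev and Tikhomirov \cite{bt} for the widths of Sobolev classes. At the two extreme values of $r$, however, the constant becomes explicit. Let $E_{j}=T^{j}1$, so that
$$
E_{0}=1,\qquad E_{1}=x,\qquad E_{2}=x-\frac{x^{2}}{2},\qquad E_{3}=\frac{x}{2}-\frac{x^{3}}{6},\qquad\dots
$$
are the quarter periods of the Euler perfect splines.

\begin{theorem}\label{th3}
For all $1\leq p,r\leq\infty$ we have $\K=\sup\{Q(u):\ 0\leq u\in L^{r}[0,1],\ u\neq0\}$. Moreover, for every $1\leq p\leq\infty$ and with $q$ given by \eqref{exponents},
\begin{equation}\label{explicit}
\K(p,\infty)=\frac{\|E_{n-k}\|_{q}}{\|E_{n}\|_{p}^{1-\theta}}\qquad\mbox{and}\qquad
\K(p,1)=\frac{\|E_{n-k-1}\|_{q}}{\|E_{n-1}\|_{p}^{1-\theta}}.
\end{equation}
\end{theorem}

Kolmogorov's theorem is the case $p=\infty$ of the first formula, and Stein's is the case $p=1$ of the second.

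Our proof shares the idea of comparison with a periodic extremal with the work of Debruyne and Vindas \cite{dv} on the optimal constant $\pi/2$ in Ingham's Tauberian theorem. They start from a periodic example, the zig-zag function with quarter period $E_{1}$ (up to scale). They pair it with a kernel whose sign changes match those of the example, and then estimate an arbitrary function against pieces of zig-zags fitted to it. Here the example is the periodic extension of $T^{n}u$ and the kernel is the right side of \eqref{EL}. The fitted pieces are the rescaled translates of the example that osculate $f,f',\dots,f^{(n-2)}$ in turn. No theorem from \cite{dv} is used.

Two further ingredients are needed. A minimum principle shows that the kernel has the right sign (Subsection \ref{sub analysis}), and a chain of convexity inequalities removes one derivative at a time (Subsection \ref{sub proof}). Each link of that chain is a version of Weierstrass' classical method of fields of extremals. Pointwise comparison with a periodic extremal is also the basis of Kolmogorov's proof \cite{kolmogorov}. For second order Lagrangians, the existence of periodic minimizers is a theorem of Leizarowitz and Mizel \cite{lm}.

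Theorem \ref{th2} is shown in Section \ref{section proof}. We derive Theorem \ref{th3} from it in Section \ref{section endpoints}.

\section{Preliminaries}\label{section preli}

We write $r'$ for the exponent conjugate to $r$. Integrals and norms of periodic functions are always means over a period.

The operator $T$ preserves non-negativity and is symmetric, its kernel being the indicator function of $x+y>1$. If $F\geq0$ is non-decreasing, then
\begin{equation}\label{Tbound}
x\,\|F\|_{1}\leq TF(x)\leq TF(1)=\|F\|_{1}.
\end{equation}
Let $u\geq0$ be non-zero. Then $Tu$ is non-decreasing with $Tu(1)>0$, and \eqref{Tbound} gives
\begin{equation}\label{Tpos}
T^{j}u(x)\geq x\,\|T^{j}u\|_{\infty}>0\qquad\mbox{for }0<x\leq1,\ j\geq2 .
\end{equation}

Given $F$ on $[0,1]$, let $F^{\circ}$ be its extension to $\R$ that is odd about $0$ and even about $1$. It satisfies $F^{\circ}(t+2)=-F^{\circ}(t)$. We say that $t\mapsto F^{\circ}(t+j)$ has \emph{type} $j$ and \emph{profile} $F$. Thus, functions of type $j$ have the symmetries of the $j$th derivative of $\sin(\pi t/2)$. A product of two functions of the same type is even about every integer. Since $((TF)^{\circ})'(t)=F^{\circ}(t+1)$, we have the following rule. If $\phi$ has type $j$ and profile $F$, then the function of type $j-1$ with profile $TF$ is a primitive of $\phi$, while the function of type $j+1$ with profile $TF$ is a primitive of $-\phi$.

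To a non-zero $u\geq0$ we associate
$$
V_{j}=T^{n-j}u\qquad\mbox{and}\qquad v=V_{0}^{\circ}.
$$
Then $v^{(j)}$ has type $j$ and profile $V_{j}$ for $0\leq j\leq n$. If $j\leq n-2$, it follows from \eqref{Tpos} that
\begin{equation}\label{zeros}
v^{(j)}(t)=0\ \mbox{ if and only if }\ t+j\in2\Z,\qquad\mbox{and then }v^{(j+1)}(t)\neq0 .
\end{equation}

\section{Proof of Theorem \ref{th2}}\label{section proof}

\subsection{Reduction to periodic functions}
In this subsection $1\leq p,r\leq\infty$. Set
$$
R(f)=\frac{\|f^{(k)}\|_{q}}{\|f\|_{p}^{1-\theta}\|f^{(n)}\|_{r}^{\theta}} .
$$
For periodic $f$, this quotient is invariant under $f\mapsto\alpha f(\beta\,\cdot)$ with $\alpha,\beta>0$. By \eqref{exponents}, it also stays the same when means are replaced by ordinary integrals over a period. We call a periodic function $f\in C^{n}(\R)$ \emph{regular} if $f^{(j)}$ and $f^{(j+1)}$ have no common zero for $0\leq j\leq n-2$.

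\begin{lemma}\label{lem reduction}
The constant $\K$ is the supremum of $R(f)$ over the non-constant smooth periodic functions, and also over those among them that are regular.
\end{lemma}

\begin{proof}
Let $f$ be smooth, periodic and non-constant. Take a cut-off function $\chi_{N}$ that equals $1$ on $[0,N]$ and falls to $0$ on two intervals of length $\sqrt N$, with $j$th derivative $O(N^{-j/2})$. For every $s\in[1,\infty]$, the numbers $N^{-1/s}\|(\chi_{N}f)^{(j)}\|_{L^{s}(\R)}$ tend to the mean norm $\|f^{(j)}\|_{s}$. Hence $R(f)\leq\K$.

Conversely, suppose that \eqref{LK} holds with some constant for all smooth periodic functions. By periodization it holds for $f\in C^{\infty}_{c}(\R)$. Let $f$ be as in Theorem \ref{th1}. Mollification does not increase the right side of \eqref{LK}, so by Fatou's lemma we may suppose that $f$ is smooth and bounded together with all its derivatives. Let $f_{N}=\chi(\cdot/N)f$, where $\chi\in C_{c}^{\infty}(\R)$, $0\leq\chi\leq1$, and $\chi=1$ on $[-1,1]$. Then $\|f_{N}\|_{p}\leq\|f\|_{p}$ and
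$$
\|f_{N}^{(n)}\|_{r}\leq\|f^{(n)}\|_{r}+C\sum_{j<n}N^{j-n+1/r}\sup_{|x|\geq N}|f^{(j)}(x)| .
$$
Each term of the sum tends to $0$. This is clear unless $r=1$ and $j=n-1$. In that case $f^{(n-1)}$ has limits at $\pm\infty$, which vanish because $f^{(n-2)}$ is bounded. As $f_{N}=f$ on $[-N,N]$, we obtain \eqref{LK} for $f$.

Finally, let $f$ be smooth with period $2\pi$, say, and add $\alpha\cos x+\beta\sin x$ to it. The pairs $(\alpha,\beta)$ for which the derivatives of orders $j$ and $j+1$ of the sum vanish at a common point $x$ lie on a smooth curve parametrized by $x$. They form a null set, so the sum is regular for some arbitrarily small $(\alpha,\beta)$.
\end{proof}

\subsection{The extremal example}
If $0\leq u\in L^{r}[0,1]$ is non-zero, then $R(v)=Q(u)$. Mollifying $v$ and using Lemma \ref{lem reduction}, we get
\begin{equation}\label{lower}
Q(u)\leq\K
\end{equation}
for all $1\leq p,r\leq\infty$. In the remainder of this section we assume that $1<p,r<\infty$. Put
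$$
c_{0}=\frac{1-\theta}{\|V_{0}\|_{p}^{p}},\qquad c_{k}=\frac{1}{\|V_{k}\|_{q}^{q}},\qquad c_{n}=\frac{\theta}{\|u\|_{r}^{r}},
$$
and denote the right side of \eqref{EL} by
$$
W=c_{k}T^{n-k}[V_{k}^{q-1}]-c_{0}T^{n}[V_{0}^{p-1}] .
$$
We first solve a weakened form of \eqref{EL}, in which $W$ is replaced by its positive part $W_{+}$.

\begin{lemma}\label{lem existence}
If $u\geq0$ and $\|u\|_{r}=1$, then
\begin{equation}\label{noconc}
Q(u)\leq2^{n}\|Tu\|_{1}^{1/(2np)} .
\end{equation}
The functional $Q$ attains its supremum over the non-zero $u\geq0$, and each maximizer satisfies
\begin{equation}\label{EL+}
c_{n}u^{r-1}=W_{+}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\|Tu\|_{1}\leq1$. By \eqref{Tbound}, $\|T^{n}u\|_{p}\geq2^{1-n}\eta$. If $k\leq n-2$, we also have $\|T^{n-k}u\|_{q}\leq\eta$, so $Q(u)\leq2^{n}\eta^{\theta}$ and \eqref{noconc} follows.

Let $k=n-1$ and $h=Tu(1)\leq1$. H\"older's inequality gives $Tu(1-x)\geq h-x^{1/r'}$. Integration over $[0,h^{r'}]$ yields $\eta\geq h^{1+r'}/(1+r')$, whence $h\leq2\eta^{1/(1+r')}$. Therefore
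$$
\|Tu\|_{q}\leq\eta^{1/q}h^{1-1/q}\leq2\eta^{\beta},\qquad\beta=\frac{1-1/r+1/q}{2-1/r}\geq\frac12+\frac{1}{2np},
$$
where we used $1/q\geq1/(np)+1/(2r)$. Since $1-\theta=1/n\leq1/2$, we again obtain \eqref{noconc}.

Take a normalized maximizing sequence that converges weakly in $L^{r}$ to some $u\geq0$. Its images under $T$ converge uniformly. Hence $u\neq0$ by \eqref{noconc}, and $u$ is a maximizer because $\|u\|_{r}\leq1$. For $0\leq\phi\in L^{r}$, the symmetry of $T$ gives
$$
0\geq\frac{\dd}{\dd\varepsilon}\log Q(u+\varepsilon\phi)\Big|_{\varepsilon=0}=\int_{0}^{1}(W-c_{n}u^{r-1})\phi\,\dd x,
$$
with equality for $\phi=u$. So $W\leq c_{n}u^{r-1}$ almost everywhere, with equality where $u>0$. This is \eqref{EL+}.
\end{proof}

\subsection{Analysis of the example and its kernel}\label{sub analysis}
From now on $u\geq0$ is an \emph{arbitrary} non-zero solution of \eqref{EL+}. This covers all non-negative solutions of \eqref{EL}. Such a $u$ is continuous and $u(0)=0$, so $v\in C^{n}(\R)$. Define
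$$
L_{0}(\xi)=\frac{c_{0}}{p}|\xi|^{p},\qquad L_{k}(\xi)=-\frac{c_{k}}{q}|\xi|^{q},\qquad L_{n}(\xi)=\frac{c_{n}}{r}|\xi|^{r},
$$
and $L_{j}=0$ for all other $j$. The numbers
$$
\gamma_{j}=\frac{n-j}{np}+\frac{j}{nr},\qquad0\leq j\leq n,
$$
lie in $(0,1)$, and $L_{j}$ is homogeneous of degree $1/\gamma_{j}$. In particular, $L_{j}(\xi)=\gamma_{j}\xi L_{j}'(\xi)$.

Starting from $w_{0}=0$, we define continuous functions $b_{j}$ and $w_{j}$ of type $j$ by
\begin{equation}\label{defw}
b_{j}=w_{j}-L_{j}'(v^{(j)}),\qquad w_{j+1}'=-b_{j},\qquad0\leq j\leq n-1 .
\end{equation}
Note that $b_{j}=w_{j}$ unless $j=0$ or $j=k$. By Section \ref{section preli}, the profile of $w_{j}$ is $-c_{0}T^{j}[V_{0}^{p-1}]$ for $1\leq j\leq k$, and the profile of $w_{n}$ is $W$. Next, set $g_{n}=\kappa_{n}=0$ and
\begin{equation}\label{defg}
g_{j-1}=g_{j}+w_{j}v^{(j)}-L_{j}(v^{(j)})\quad(1\leq j\leq n),\qquad
\kappa_{j}=g_{j}+\gamma_{j}b_{j}v^{(j)}\quad(0\leq j<n).
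\end{equation}
These functions are even about every integer. By \eqref{EL+}, $w_{n}v^{(n)}=c_{n}|v^{(n)}|^{r}$. Hence $g_{n-1}=c_{n}|v^{(n)}|^{r}/r'\geq0$, and the homogeneity of $L_{j}$ gives
\begin{equation}\label{kappa2}
\kappa_{j}=g_{j-1}-(1-\gamma_{j})w_{j}v^{(j)},\qquad1\leq j\leq n .
\end{equation}

\begin{lemma}\label{lem identities}
The functions $g_{0},\dots,g_{n-1}$ are $C^{1}$, with
\begin{equation}\label{gprime}
g_{j}'=-b_{j}v^{(j+1)} .
\end{equation}
Furthermore, $g_{0}=L_{0}(v)$ and $\kappa_{0}=0$. For $1\leq j\leq k$ we have $\kappa_{j}\geq L_{0}(v)$ and $\kappa_{j}>0$ everywhere.
\end{lemma}

\begin{proof}
At $t=x-n$ with $0\leq x\leq1$, we have $g_{n-1}(t)=c_{n}^{1-r'}W_{+}(x)^{r'}/r'$, whose derivative is $W'u=w_{n}'v^{(n)}$. By symmetry and continuity, \eqref{gprime} holds on $\R$ for $j=n-1$. It follows for smaller $j$ upon differentiating the recursion in \eqref{defg}.

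As $b_{0}=-L_{0}'(v)$, we infer that
$$
g_{0}-L_{0}(v)=\sum_{j=1}^{n}w_{j}v^{(j)}-\sum_{j=0}^{n}L_{j}(v^{(j)})
$$
is constant. Integration by parts shows that $w_{j+1}v^{(j+1)}$ and $b_{j}v^{(j)}$ have the same mean. The mean of $w_{j}v^{(j)}$ is thus $-(1-\theta)$ for $1\leq j\leq k$ and $\theta$ for $k<j\leq n$. So the constant equals
$$
-k(1-\theta)+(n-k)\theta-\Big(\frac{1-\theta}{p}-\frac1q+\frac{\theta}{r}\Big)=0 .
$$
This proves $g_{0}=L_{0}(v)$, and then $\kappa_{0}=L_{0}(v)-\gamma_{0}vL_{0}'(v)=0$.

For $1\leq j\leq k$ we have $w_{j}v^{(j)}\leq0$. Therefore \eqref{defg} and \eqref{kappa2} give
$$
\kappa_{j}\geq L_{0}(v)+(1-\gamma_{1})|w_{1}v'| .
$$
At a zero of $v$, neither $v'$ nor $w_{1}$ vanishes, so the right side is always positive.
\end{proof}

For $j>k$, the profile of $w_{j}$ is a difference of two positive functions and may change sign. The next lemma shows that the positivity of $\kappa_{j}$ nevertheless persists, and that it forces the kernel $W$ to be positive.

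\begin{lemma}\label{lem sign}
We have $\kappa_{j}>0$ for $1\leq j\leq n-2$, and $g_{j}\geq0$ for $k\leq j\leq n-1$. Moreover, $W>0$ on $(0,1]$. In particular, $u$ is positive on $(0,1]$ and solves \eqref{EL}.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\mu$ be the minimum of $g_{j}(t)$ over $k\leq j\leq n-1$ and $t\in\R$. Since $g_{n-1}$ has zeros, $\mu\leq0$. Call a pair $(j,t)$ \emph{ordinary} if either $k\leq j\leq n-3$, or $j=n-2\geq k$ and $v^{(n-1)}(t)\neq0$. We claim that $g_{j}(t)>\mu$ for every ordinary pair.

Suppose not, and take an ordinary pair with $g_{j}(t)=\mu$ and $j$ minimal. We show that $b_{j}(t)=0$. Since $g_{j}'(t)=0$, this follows from \eqref{gprime} if $v^{(j+1)}(t)\neq0$. If $v^{(j+1)}(t)=0$, then $j\leq n-3$. By \eqref{zeros}, $t+j+1\in2\Z$ and $v^{(j+2)}(t)\neq0$. Hence $w_{j+1}(t)=0$, and \eqref{defg} gives $g_{j+1}(t)=g_{j}(t)=\mu$. Using \eqref{gprime}, \eqref{defw} and $b_{j+1}=w_{j+1}$, we see that both functions are twice differentiable at $t$, with
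$$
g_{j}''(t)=-b_{j}(t)v^{(j+2)}(t),\qquad g_{j+1}''(t)=b_{j}(t)v^{(j+2)}(t).
$$
Both numbers are non-negative because $t$ is a minimum point of both functions. So $b_{j}(t)=0$ in this case too.

If $j=k$, we get $\kappa_{k}(t)=g_{k}(t)\leq0$, contrary to Lemma \ref{lem identities}. If $j>k$, we get $g_{j-1}(t)=g_{j}(t)=\mu$, contrary to the minimality of $j$. This proves the claim.

The minimum $\mu$ is therefore attained either by $g_{n-1}$, or by $g_{n-2}$ at a zero of $v^{(n-1)}$, where $g_{n-2}=g_{n-1}$. Consequently $\mu=0$, and $g_{j}(t)>0$ for all ordinary pairs. For $k<j\leq n-2$, it follows that
$$
\kappa_{j}=\gamma_{j}g_{j-1}+(1-\gamma_{j})g_{j}>0 .
$$
The indices $1\leq j\leq k$ are covered by Lemma \ref{lem identities}.

\emph{Step 2.} Write $U(x)=\int_{x}^{1}u(y)\,\dd y$. At $t=x-n$ with $0\leq x\leq1$, we have $v^{(n-1)}=-U$, $v^{(n-2)}=-T^{2}u$ and $b_{n-1}=-W'$. Thus
\begin{equation}\label{top1}
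\kappa_{n-1}=\frac{c_{n}}{r'}u^{r}+\gamma_{n-1}W'U .
\end{equation}
If $k\leq n-2$, then $W\in C^{2}[0,1]$, $W'(1)=0$, $b_{n-2}=W''$, and
\begin{equation}\label{top2}
g_{n-2}=\frac{c_{n}}{r'}u^{r}+W'U,\qquad\kappa_{n-2}=g_{n-2}-\gamma_{n-2}W''\,T^{2}u .
\end{equation}

We use the following observation. Since $W(0)=0$, if $W(x_{1})\leq0$ for some $x_{1}>0$, then the minimum of $W$ on $[0,x_{1}]$ is attained at some point of $(0,x_{1}]$. At that point $u=0$ and $W'\leq0$. For $k=n-1$ this contradicts \eqref{top1} and $\kappa_{k}>0$, so $W>0$ on $(0,1]$.

Let $k\leq n-2$, and let $x_{0}>0$ be the largest point of the support of $u$. On $[0,x_{0})$ we have $U>0$, and so $g_{n-2}>0$ by Step 1. The observation and \eqref{top2} show that $W>0$ on $(0,x_{0})$. Suppose that $W(x_{0})\leq0$. Then $u=U=0$ on $[x_{0},1]$, and $\kappa_{n-2}>0$ forces $W''<0$ there. By continuity, $W''<0$ on $[x_{0}-\varepsilon,1]$ for some $0<\varepsilon<x_{0}$. As $W'(1)=0$, the function $W$ increases strictly on this interval. Then $W(x_{0}-\varepsilon)<0$, a contradiction. Hence $W(x_{0})>0$, which also implies $x_{0}=1$.
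\end{proof}

\subsection{Two auxiliary lemmas}
We now arrange rescaled translates of $v$ into a surface. On the cylinder $M=(0,\infty)\times(\R/4\Z)$, with points $z=(a,t)$, let
$$
X_{j}=a^{\gamma_{j}}v^{(j)}(t),\qquad Y_{j}=a^{1-\gamma_{j}}w_{j}(t),\qquad G_{j}=a\,g_{j}(t).
$$
The number $\sigma=1+\gamma_{j}-\gamma_{j+1}$ is positive and independent of $j$. Thus $X_{j}(a,t)$ is the $j$th derivative at $x=0$ of the function $x\mapsto a^{\gamma_{0}}v(t+a^{1-\sigma}x)$. By homogeneity and the preceding lemmas,
\begin{equation}\label{surface}
Y_{n}=L_{n}'(X_{n}),\qquad G_{j-1}=G_{j}+X_{j}Y_{j}-L_{j}(X_{j}),\qquad G_{n}=0,\qquad G_{0}=L_{0}(X_{0}).
\end{equation}

Let $0\leq j\leq n-1$. If $\rho$ is continuous and $4$-periodic and $\rho v^{(j)}\in C^{1}$, put
$$
D_{j}\rho=\sigma\rho\,v^{(j+1)}-\gamma_{j}(\rho\,v^{(j)})' .
$$
A direct differentiation gives the identity of $1$-forms
\begin{equation}\label{forms}
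a^{1-\gamma_{j+1}}\rho(t)\,\dd X_{j}=\dd\Big(\frac{\gamma_{j}}{\sigma}a^{\sigma}\rho\,v^{(j)}\Big)+\frac{a^{\sigma}}{\sigma}\,D_{j}\rho\;\dd t .
\end{equation}
From \eqref{defw}, \eqref{defg} and \eqref{kappa2} we get
\begin{equation}\label{Dw}
D_{j}w_{j+1}=(1-\gamma_{j+1})w_{j+1}v^{(j+1)}+\gamma_{j}b_{j}v^{(j)}=\kappa_{j}-\kappa_{j+1}.
\end{equation}

\begin{lemma}\label{lem exact}
For $0\leq j\leq n-1$ there is a continuous function $\rho_{j}$ of type $j+1$ such that $\rho_{j}v^{(j)}\in C^{1}$ and $D_{j}\rho_{j}=\kappa_{j}$. One can take $\rho_{0}=0$ and $\rho_{n-1}=w_{n}$. The functions $P_{j}=a^{1-\gamma_{j+1}}\rho_{j}(t)$ satisfy
\begin{equation}\label{closed}
\oint P_{j}\,\dd X_{j}=\oint(P_{j-1}-Y_{j})\,\dd X_{j-1},\qquad1\leq j\leq n-1,
\end{equation}
along every closed $C^{1}$ curve in $M$.
\end{lemma}

\begin{proof}
The choices of $\rho_{0}$ and $\rho_{n-1}$ are justified by $\kappa_{0}=\kappa_{n}=0$ and \eqref{Dw}. For $1\leq j\leq n-2$, let $\beta=\sigma/\gamma_{j}>1$ and set
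$$
\rho_{j}(x-j)=\frac{V_{j}(x)^{\beta-1}}{\gamma_{j}}\int_{x}^{1}\frac{\kappa_{j}(y-j)}{V_{j}(y)^{\beta}}\,\dd y,\qquad0<x\leq1 .
$$
Differentiating $\rho_{j}v^{(j)}$ shows that $D_{j}\rho_{j}=\kappa_{j}$ on this interval. The expression vanishes at $x=1$. Since $V_{j}'(0)>0$ and $\beta>1$, l'H\^opital's rule shows that it has a finite limit as $x\to0$. Its extension with the symmetries of type $j+1$ is therefore continuous. By symmetry, $\gamma_{j}(\rho_{j}v^{(j)})'=\sigma\rho_{j}v^{(j+1)}-\kappa_{j}$ off the integers. The right side is continuous, so $\rho_{j}v^{(j)}\in C^{1}$ and the equation holds everywhere.

By \eqref{forms} and \eqref{Dw}, both sides of \eqref{closed} equal $\sigma^{-1}\oint a^{\sigma}\kappa_{j}\,\dd t$.
\end{proof}

\begin{lemma}\label{lem compare}
For $0\leq j\leq n-2$, the map $(X_{j},X_{j+1})$ is a $C^{1}$ diffeomorphism of $M$ onto $\R^{2}\setminus\{0\}$. If $1\leq j\leq n-2$ and $z,z^{*}\in M$ satisfy $X_{j}(z)=X_{j}(z^{*})$, then
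\begin{equation}\label{compare}
P_{j}(z^{*})X_{j+1}(z^{*})-G_{j}(z^{*})\geq P_{j}(z)X_{j+1}(z^{*})-G_{j}(z),
\end{equation}
with equality only for $z=z^{*}$.
\end{lemma}

\begin{proof}
The map is $C^{1}$ and its Jacobian is
$$
a^{\gamma_{j}+\gamma_{j+1}-1}\big(\gamma_{j}v^{(j)}v^{(j+2)}-\gamma_{j+1}(v^{(j+1)})^{2}\big).
$$
All profiles $V_{i}$, including $V_{n}=u$, are positive on $(0,1]$ by Lemma \ref{lem sign}. Hence $v^{(j)}v^{(j+2)}<0$ except at the zeros of $v^{(j)}$, where $v^{(j+1)}\neq0$. So the Jacobian is negative.

Fix $y\in\R$ and write $x=t+j$. The points with $X_{j}=y$ and $X_{j+1}>0$ are given by
$$
-1<x<1,\qquad V_{j}^{\circ}(x)=ya^{-\gamma_{j}},\qquad a>(|y|/V_{j}(1))^{1/\gamma_{j}} .
$$
They form a $C^{1}$ arc parametrized by $a$, on which $|x|$ is non-increasing. Thus $X_{j+1}=a^{\gamma_{j+1}}V_{j+1}(1-|x|)$ increases strictly from $0$ to $\infty$ along the arc. The reflection $x\mapsto2-x$ gives the points with $X_{j}=y$ and $X_{j+1}<0$. There is exactly one point with $X_{j}=y$ and $X_{j+1}=0$ if $y\neq0$, and none if $y=0$. This proves the first assertion.

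Let now $j\geq1$. On the arc we have $\dd t/\dd a=-\gamma_{j}v^{(j)}/(a\,v^{(j+1)})$. By \eqref{gprime} and Lemma \ref{lem exact},
$$
\frac{\dd G_{j}}{\dd a}=g_{j}+\gamma_{j}b_{j}v^{(j)}=\kappa_{j},\qquad
\frac{\dd P_{j}}{\dd a}=\frac{D_{j}\rho_{j}}{X_{j+1}}=\frac{\kappa_{j}}{X_{j+1}} .
$$
For $y\neq0$, the second formula uses that $\rho_{j}$ is $C^{1}$ away from the zeros of $v^{(j)}$. For $y=0$, the coordinate $t$ is constant on the arc, and $D_{j}\rho_{j}=(1-\gamma_{j+1})\rho_{j}v^{(j+1)}$ there.

Regard $P_{j}$ and $G_{j}$ on the level set $X_{j}=y$ as functions of $\xi=X_{j+1}\in\R$. If $y=0$, give both the value $0$ at $\xi=0$. Both functions are continuous, $P_{j}$ is odd, and $G_{j}$ is even. The formulas above say that $\dd G_{j}=\xi\,\dd P_{j}$, and $P_{j}$ is strictly increasing because $\kappa_{j}>0$. If $\xi$ and $\xi^{*}$ correspond to $z$ and $z^{*}$, the left side of \eqref{compare} minus the right side is
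$$
\int_{\xi}^{\xi^{*}}(\xi^{*}-\tau)\,\dd P_{j}(\tau),
$$
which is positive unless $\xi=\xi^{*}$.
\end{proof}

\subsection{The main estimate}\label{sub proof}
Let $f$ be a regular periodic function. We are going to show that
\begin{equation}\label{additive}
\int\big(L_{0}(f)+L_{k}(f^{(k)})+L_{n}(f^{(n)})\big)\,\dd x\geq0 .
\end{equation}
By Lemma \ref{lem compare}, there are closed $C^{1}$ curves $z_{0},\dots,z_{n-2}$ in $M$ determined by
$$
X_{j}(z_{j}(x))=f^{(j)}(x),\qquad X_{j+1}(z_{j}(x))=f^{(j+1)}(x).
$$
In other words, $z_{j}(x)$ labels the copy of $v$ whose $j$th derivative osculates $f^{(j)}$ at $x$. Put
$$
I_{j}=\int\big(P_{j}(z_{j})f^{(j+1)}-G_{j}(z_{j})\big)\,\dd x\quad(0\leq j\leq n-2),\qquad I_{n-1}=\int L_{n}(f^{(n)})\,\dd x .
$$
For $1\leq j\leq n-1$ we have
\begin{equation}\label{link}
I_{j}\geq\int\big(P_{j}(z_{j-1})f^{(j+1)}-G_{j}(z_{j-1})\big)\,\dd x .
\end{equation}
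Indeed, for $j\leq n-2$ this is \eqref{compare}, since $X_{j}(z_{j-1})=f^{(j)}=X_{j}(z_{j})$. For $j=n-1$ it follows from the convexity of $L_{n}$, because \eqref{surface} and $P_{n-1}=Y_{n}$ give
\begin{equation}\label{young}
L_{n}(\xi)\geq L_{n}(X_{n})+Y_{n}(\xi-X_{n})=P_{n-1}\,\xi-G_{n-1}
\end{equation}
for all $\xi\in\R$ and at every point of $M$.

Along the curve $z_{j-1}$ we have $\dd X_{j}=f^{(j+1)}\dd x$ and $\dd X_{j-1}=f^{(j)}\dd x=X_{j}\,\dd x$. By \eqref{closed} and \eqref{surface}, the right side of \eqref{link} therefore equals
$$
\int\big(P_{j-1}X_{j}-X_{j}Y_{j}-G_{j}\big)(z_{j-1})\,\dd x=I_{j-1}-\int L_{j}(f^{(j)})\,\dd x .
$$
Finally, $I_{0}=-\int L_{0}(f)\,\dd x$, as $P_{0}=0$ and $G_{0}=L_{0}(X_{0})$. Adding the inequalities \eqref{link} for $1\leq j\leq n-1$, we arrive at \eqref{additive}.

Replacing $f$ by a suitable $\alpha f(\beta\,\cdot)$, we can arrange that
\begin{equation}\label{normal}
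\|f\|_{p}=\|V_{0}\|_{p}\qquad\mbox{and}\qquad\|f^{(n)}\|_{r}=\|u\|_{r}.
\end{equation}
Then \eqref{additive} reads
$$
\frac1q\,\frac{\|f^{(k)}\|_{q}^{q}}{\|V_{k}\|_{q}^{q}}\leq\frac{1-\theta}{p}+\frac{\theta}{r}=\frac1q,
$$
that is, $R(f)\leq Q(u)$. Lemma \ref{lem reduction} and \eqref{lower} now give $\K=Q(u)=R(v)$. By mollification, $R(f)\leq\K$ also holds for the non-constant periodic $f$ with $f^{(n-1)}$ absolutely continuous and $f^{(n)}\in L^{r}$.

\subsection{Uniqueness}
Lemmas \ref{lem existence} and \ref{lem sign} provide a non-negative solution $u$ of \eqref{EL}. Let $u^{*}$ be another one, with associated periodic function $v^{*}$. Everything proved so far applies to $u^{*}$, so $R(v^{*})=\K$. Also, $v^{*}$ is regular by \eqref{zeros}.

Choose $f=\alpha v^{*}(\beta\,\cdot)$ satisfying \eqref{normal}. Then \eqref{additive} is an equality, and so is each of the inequalities \eqref{link}. The equality cases of \eqref{compare} and \eqref{young} show that all the curves $z_{j}$ coincide with a single curve $z=(a,t)$, and that $f^{(j)}=X_{j}(z)$ for $0\leq j\leq n$. In particular,
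$$
\frac{\dd}{\dd x}(X_{0},X_{1})(z)=(X_{1},X_{2})(z)=a^{1-\sigma}\,\partial_{t}(X_{0},X_{1})(z).
$$
Since $(X_{0},X_{1})$ is a diffeomorphism, we get $a'=0$ and $t'=a^{1-\sigma}$. Thus $v^{*}$ is a rescaled translate of $v$. Both functions vanish exactly on $2\Z$ and are positive on $(0,2)$, so $v^{*}$ is a positive multiple of $v$. The same then holds for $u^{*}$ and $u$, and Theorem \ref{th2} is proved.

\section{Endpoint exponents}\label{section endpoints}

We now pass to the limit in Theorem \ref{th2}. For a fixed smooth periodic $f$, the quotient $R(f)$ is a continuous function of $(1/p,1/r)\in[0,1]^{2}$. By Lemma \ref{lem reduction}, $\K$ is therefore lower semicontinuous on this square.

\begin{proof}[Proof of Theorem \ref{th3}]
The first expression in \eqref{explicit} is $Q(1)$. The second is the limit of $Q(\delta^{-1}1_{[1-\delta,1]})$ as $\delta\to0^{+}$. In view of \eqref{lower}, only upper bounds for $\K$ remain to be proved.

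\emph{Step 1: compactness.} Let $p<\infty$. Choose $p_{i}\to p$ and $r_{i}\to r$ in $(1,\infty)$, with $p_{i}=p$ if $p>1$. Let $u_{i}$ be the corresponding solutions of \eqref{EL}, normalized by $\|u_{i}\|_{r_{i}}=1$. Since $\K(p_{i},r_{i})\geq Q(1)\geq2^{-n}$, the bound \eqref{noconc} keeps $\|Tu_{i}\|_{1}$ away from $0$. By Helly's theorem we may assume that $Tu_{i}$ converges pointwise to a non-decreasing function $V$ with $0\leq V\leq1$ and $\|V\|_{1}>0$. As $p,q<\infty$, lower semicontinuity and bounded convergence give
\begin{equation}\label{limit}
\K(p,r)\leq\frac{\|T^{n-k-1}V\|_{q}}{\|T^{n-1}V\|_{p}^{1-\theta}} .
\end{equation}
If $r>1$, weak compactness in $L^{s}$ for $1<s<r$ shows that $V=Tu$ with $u\geq0$ and $\|u\|_{r}\leq1$. Hence $\K\leq Q(u)$, which proves the first assertion for $p<\infty$ and $r>1$.

Now keep $r>1$ fixed. By \eqref{Tpos}, $\|T^{n}u\|_{p}\geq(p+1)^{-1/p}\|T^{n}u\|_{\infty}$, and $q$ increases with $p$. So the supremum of $Q$ for the exponents $(p,r)$ is at most $(p+1)^{1/p}$ times the supremum for $(\infty,r)$. Letting $p\to\infty$ yields the first assertion for $p=\infty$. For $r=1$ it will follow from \eqref{explicit}.

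\emph{Step 2: the limiting kernel.} By lower semicontinuity, it suffices to prove \eqref{explicit} for $1<p<\infty$. Then also $1<q<\infty$. Let $W_{i}=\theta u_{i}^{r_{i}-1}$ be the right side of \eqref{EL}, and put $m=n-k$. The convergence of $Tu_{i}$ implies that $W_{i}$ converges uniformly, together with its derivatives of order less than $m$, to a function $W\geq0$. The derivatives $W_{i}^{(m)}$ converge pointwise and boundedly. Hence $W^{(m-1)}$ is Lipschitz and $W_{i}^{(m)}\to W^{(m)}$ almost everywhere.

We apply the inequality $L_{0}(v)\leq\kappa_{k}$ from Lemma \ref{lem identities} to $u_{i}$, at $t=x-n$. There $b_{n-l}=(-1)^{l}W_{i}^{(l)}$ for $1\leq l\leq m$, and $|v^{(j)}|\leq1$ for $j<n$. Using \eqref{defg} and \eqref{Tpos}, we obtain
\begin{equation}\label{nondeg}
\frac{1-\theta}{p}\min\{x,1-x\}^{p}\leq\kappa_{k}\leq\frac{\theta}{r_{i}'}\,u_{i}(x)^{r_{i}}+\sum_{l=1}^{m}|W_{i}^{(l)}(x)| .
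\end{equation}

\emph{Step 3: $r=\infty$.} Here $r_{i}'\to1$ and $u_{i}^{r_{i}}=(W_{i}/\theta)^{r_{i}'}\to W/\theta$. The derivatives $W',\dots,W^{(m)}$ vanish almost everywhere on the set $\{W=0\}$, so \eqref{nondeg} shows that this set is null. Therefore $u_{i}=(W_{i}/\theta)^{1/(r_{i}-1)}\to1$ boundedly and almost everywhere. Thus $V=E_{1}$, and \eqref{limit} gives the first formula in \eqref{explicit}.

\emph{Step 4: $r=1$.} Now $r_{i}'\to\infty$, so $u_{i}^{r_{i}}/r_{i}'\to0$ in $L^{1}$ and, along a subsequence, almost everywhere. By \eqref{nondeg}, $W$ is not constant on any interval. We claim that it is non-decreasing. Put $U(x)=V(1-x)$.

If $k=n-1$, then \eqref{top1} and the first inequality in \eqref{nondeg} give $W'U>0$ almost everywhere, which proves the claim. If $k\leq n-2$, then $W'(1)=0$, and \eqref{top2} and Lemma \ref{lem sign} give
$$
W'U\geq0\qquad\mbox{and}\qquad W'U-\gamma_{n-2}W''\,TV\geq0
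$$
almost everywhere. So $W'\geq0$ on the initial interval where $U>0$. On the rest of $[0,1]$ we have $W''\leq0$, and $W'(1)=0$ gives $W'\geq0$ there too. Hence $W$ is strictly increasing in all cases.

The normalization $\|W_{i}/\theta\|_{r_{i}'}=1$ implies $W\leq\theta$. Consequently $W<\theta$ on $[0,1)$, and $u_{i}=(W_{i}/\theta)^{1/(r_{i}-1)}\to0$ uniformly on compact subsets of $[0,1)$. It follows that $V$ equals a constant $c\leq1$ on $(0,1]$. The right side of \eqref{limit} is then $c^{\theta}\|E_{n-k-1}\|_{q}/\|E_{n-1}\|_{p}^{1-\theta}$, and the second formula in \eqref{explicit} follows.
\end{proof}

We close with two concrete instances of Theorem \ref{th3}.

\begin{example}
Take $k=n-1$, $p=1$ and $r=\infty$, so that $q=n$. We have $E_{j}(1)=A_{j}/j!$, where $\sum_{j\geq0}A_{j}x^{j}/j!=\sec x+\tan x$. Since $\|E_{1}\|_{n}^{n}=1/(n+1)$ and $\|E_{n}\|_{1}=E_{n+1}(1)$, we obtain the sharp inequality
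$$
\int_{\R}|f^{(n-1)}|^{n}\,\dd x\leq\frac{n!}{A_{n+1}}\,\|f\|_{1}\,\|f^{(n)}\|_{\infty}^{n-1}.
$$
For $n=2,3,4$ the constants are $1$, $6/5$ and $3/2$.
\end{example}

\begin{example}
Take $k=1$, $n=4$, $p=\infty$ and $r=1$, so that $q=4$. Since $\|E_{2}\|_{4}^{4}=8/315$ and $\|E_{3}\|_{\infty}=1/3$, we obtain
$$
\int_{\R}|f'|^{4}\,\dd x\leq\frac{24}{35}\,\|f\|_{\infty}^{3}\,\|f^{(4)}\|_{1},
$$
and $24/35$ cannot be lowered.
\end{example}

\end{document}
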